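\documentclass{amsart}
\usepackage{amssymb,stmaryrd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cs}{2^{\N}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\cyl}[1]{\llbracket #1\rrbracket}
\newcommand{\K}{\mathrm{K}}
\newcommand{\MLR}{\mathsf{MLR}}
\newcommand{\CR}{\mathsf{CR}}
\newcommand{\PCR}{\mathsf{PCR}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\High}{\mathrm{High}(\CR,\MLR)}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

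\title[Bases for computable randomness]{Bases for computable randomness and the strength of two deep $\Pi^0_1$ classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sequence $A$ is a \emph{base for computable randomness} if it is computed by some sequence that is computably random relative to $A$. It belongs to $\High$ if every sequence that is computably random relative to $A$ is Martin-L\"of random. We prove that these two classes are complements of each other. This solves the problem of characterizing the bases for computable randomness, which goes back to Hirschfeldt, Nies and Stephan, and gives a characterization of $\High$, a problem singled out by Bienvenu and Porter in their study of deep $\Pi^0_1$ classes. The result comes from a dichotomy: either $A\in\High$, or every sequence is computed, by one fixed functional, from a sequence that is partial computably random relative to $A$.

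We then show that the neighboring deep class of $\K$-compression functions is much weaker: it has a member of minimal Turing degree. The proof uses the Borsuk--Ulam theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many objects in algorithmic randomness can be approximated from one side but cannot be computed. Examples are Kolmogorov complexity and the levels of a universal Martin-L\"of test. For most purposes a suitable bound on such an object is as good as the object itself, and the possible bounds form a $\Pi^0_1$ class. Bienvenu and Porter \cite{BP}, building on work of Levin and Stephan, showed that several of these classes are \emph{deep}: a probabilistic algorithm has only an effectively vanishing chance of producing a long initial segment of a member. Depth tells us that members are hard to find. It says much less about what one can do with a member, and that is the subject of this paper.

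We consider two of the examples in \cite{BP}. The first is tied to $\High$, the class of oracles $A$ such that computable randomness relative to $A$ implies Martin-L\"of randomness. Franklin, Stephan and Yu \cite{FSY} showed that this class contains every sequence of $\PA$ degree and that each of its members computes a Martin-L\"of random sequence. Bienvenu and Miller \cite{BM} described it in terms of martingales that cover open sets, and Liu \cite{Liu} showed that it is strictly larger than the class of $\PA$ degrees. Its characterization is described in \cite[Section 7.6]{BP} as an outstanding open question.

An older problem has a different appearance. By the Ku\v{c}era--G\'acs theorem, every sequence $A$ is computed by a random sequence. One may ask for more:
\begin{itemize}
\item[] Is $A$ computed by a sequence that is random \emph{relative to $A$}?
\end{itemize}
If so, $A$ is called a \emph{base} for the randomness notion in question. The bases for Martin-L\"of randomness are the $\K$-trivial sequences \cite{HNS}, and the bases for Schnorr randomness are the sequences that do not compute $\emptyset'$ \cite{FSY}. For computable randomness, Hirschfeldt, Nies and Stephan \cite{HNS} obtained two bounds: a $\Delta^0_2$ sequence that computes no diagonally non-computable (DNC) function is a base, and a sequence of $\PA$ degree is not. They left the characterization open; see also \cite[Section 5.1]{MN}.

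Our main result is that the two problems are the same.
\begin{itemize}
\item[] \emph{A sequence is a base for computable randomness if and only if it is not in $\High$} (Theorem \ref{thm:main}).
\end{itemize}
Each direction improves one of the bounds from \cite{HNS}. It follows, for instance, that a Martin-L\"of random sequence is a base exactly when it is Turing incomplete. We also show that partial computable randomness has the same bases, and we determine the degrees of the random sequences that witness that $A$ is a base.

The second example is the class of $\K$-compression functions, the lower bounds for prefix-free complexity that satisfy Kraft's inequality. Greenberg, Miller and Nies \cite{GMN} showed that every member of $\High$ computes such a function, that such a function computes arbitrarily slow-growing DNC functions, and that it need not have $\PA$ degree. They asked what its degree can be. Liu \cite{Liu} showed that it need not compute a Martin-L\"of random sequence. We prove that it need not compute anything new at all.
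\begin{itemize}
\item[] \emph{There is a $\K$-compression function of minimal Turing degree} (Theorem \ref{thm:minimal}).
\end{itemize}
The closest earlier results are the DNC functions of minimal degree built by Kumabe and Lewis \cite{KL} and by Khan and Miller \cite{KM}, and the recent preprint \cite{CPD}, which shows that the sequences of minimal degree form a set of Hausdorff dimension~$1$. Those results concern avoiding a small set of values, or complexity up to an unbounded error. Theorem \ref{thm:minimal} concerns complexity up to a constant. It is also of a different kind from the results of \cite{KM} and \cite{CPD}, which hold against an arbitrary oracle: it becomes false when $\K$ is replaced by $\K^{\emptyset'}$ (Remark \ref{rmk:sharp}). We have not compared our method with that of \cite{CPD}, and we claim no novelty for consequences of Theorem \ref{thm:minimal} about DNC functions or dimension.

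The paper is organized as follows. Section \ref{sec:background} collects the background. In Section \ref{sec:cover} we recall the covering property of $\High$ and show that no member of this class is a base. Section \ref{sec:coding} contains the coding method for the converse. The characterization and its consequences are in Section \ref{sec:bases}. Section \ref{sec:minimal}, which can be read independently of Sections \ref{sec:cover}--\ref{sec:bases}, treats compression functions.

\section{Background}\label{sec:background}

\subsection{Notation}

We follow the notation of \cite{BP}; see \cite{DH,Nies} for general background. We write $\Lambda$ for the empty string, $\preceq$ for the prefix relation, $\cyl{\sigma}$ for the cylinder of $\sigma$, and $\lambda$ for Lebesgue measure on $\cs$. For a set $S$ of strings, $\cyl{S}$ is the union of its cylinders. Concatenation is written by juxtaposition. If $\rho\preceq\gamma$, then $[\rho,\gamma]$ is the set of strings $\sigma$ with $\rho\preceq\sigma\preceq\gamma$.

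A sequence has \emph{minimal degree} if it is non-computable and every sequence that it computes is either computable or computes it. It is \emph{computably dominated} if every function that it computes is bounded by a computable function.

\subsection{Notions of algorithmic randomness}

Let $(\V^e_j)_{j\in\N}$, for $e\in\N$, be an effective list of all Martin-L\"of tests, and put $\U_k=\bigcup_e\V^e_{e+k+1}$. Then $\lambda(\U_k)\le 2^{-k}$, and every Martin-L\"of test has a level contained in $\U_k$. In particular $\U_k$ contains every sequence outside $\MLR$, the class of Martin-L\"of random sequences. Recall that $\tau X\in\MLR$ if and only if $X\in\MLR$.

A \emph{partial $A$-martingale} is a partial $A$-computable function $d$ from strings to positive rationals with the following property: if one of $d(\sigma0)$, $d(\sigma1)$ is defined, then so are the other and $d(\sigma)$, and $d(\sigma0)+d(\sigma1)=2d(\sigma)$. If $d$ is total we call it an \emph{$A$-martingale}. We say that $d$ \emph{succeeds} on $X$ if it is defined and unbounded on the prefixes of $X$.

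The class $\CR^A$ of \emph{$A$-computably random} sequences consists of those on which no $A$-martingale succeeds. (It is well known that allowing real values gives the same class.) The class $\PCR^A\subseteq\CR^A$ of \emph{$A$-partial computably random} sequences is defined in the same way from partial $A$-martingales. We fix an effective list $(d_j)_{j\in\N}$ of the partial $A$-martingales.

We will use Kolmogorov's inequality: a non-negative real-valued martingale with initial value $a$ exceeds $t$ on a set of measure at most $a/t$.

\begin{definition}
Let $A\in\cs$.
\begin{itemize}
\item[(i)] $A\in\High$ if $\CR^A\subseteq\MLR$.
\item[(ii)] $A$ is a \emph{base for computable randomness} if $A\le_T R$ for some $R\in\CR^A$. Bases for partial computable randomness are defined likewise.
\end{itemize}
\end{definition}

\subsection{Deep classes and compression functions}

Let $\cP$ be a $\Pi^0_1$ class, and let $T_n$ be the set of length $n$ prefixes of its members. Then $\cP$ is \emph{deep} if the total weight of $T_n$ under the universal continuous semi-measure tends to $0$ effectively. We need the following results.

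\begin{theorem}[{\cite[Sections 5 and 7.6]{BP}}]\label{thm:BP}
Every member of $\High$ computes a member of a deep $\Pi^0_1$ class. No Martin-L\"of random $X\not\ge_T\emptyset'$ computes a member of a deep $\Pi^0_1$ class.
\end{theorem}

Let $\K$ denote prefix-free complexity. A \emph{$\K$-compression function} is a function $g$ from strings to $\N$ with $g\le\K$ and $\sum_\tau2^{-g(\tau)}\le1$. These functions form a deep class, even if an additive constant is allowed in the first condition \cite[Section 7.5]{BP}. In particular none of them is computable.

\section{Covering by martingales}\label{sec:cover}

We begin with a convenient form of the description of $\High$ in \cite{BM}.

\begin{definition}
$A$ \emph{covers} a class $\mathcal{C}\subseteq\cs$ if there are an $A$-martingale $d$ and a rational $q>1$ such that every $X\in\mathcal{C}$ has a prefix $\sigma$ with $d(\sigma)\ge q\cdot d(\Lambda)$.
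\end{definition}

The next lemma is due to Bienvenu and Miller \cite{BM}, who credit a closely related statement to Kastermans, Lempp and Miller. We include the short proof.

\begin{lemma}\label{lem:cover}
The following are equivalent.
\begin{itemize}
\item[(i)] $A\in\High$.
\item[(ii)] $A$ covers every $\Sigma^0_1$ class of measure less than $1$.
\item[(iii)] $A$ covers $\cs\setminus\MLR$.
\end{itemize}
\end{lemma}

\begin{proof}
(ii)$\Rightarrow$(iii). Apply (ii) to $\U_1$.

(iii)$\Rightarrow$(i). Let $d$ and $q$ witness (iii). Bet in the same proportions as $d$ until the capital has been multiplied by at least $q$, then start again on the remaining bits, and so on. This defines an $A$-martingale. It succeeds on every $X\notin\MLR$, because no tail of $X$ is in $\MLR$.

(i)$\Rightarrow$(ii). Suppose that $A$ does not cover $\cyl{W}$, where $W$ is c.e.\ and prefix-free and $\lambda(\cyl{W})<1$. List the total $A$-martingales as $e_0,e_1,\dots$, and let $\tau_0=\Lambda$. Given $\tau_n$, put
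\[
D_n=\sum_{j\le n}2^{-j}\,e_j/e_j(\tau_j).
\]
The martingale $\sigma\mapsto D_n(\tau_n\sigma)$ does not witness that $A$ covers $\cyl{W}$. So there is $\sigma_n\in W$ such that $D_n<(1+2^{-n})D_n(\tau_n)$ on $[\tau_n,\tau_n\sigma_n]$. Let $\tau_{n+1}=\tau_n\sigma_n$.

Every $e_j$ is bounded along $R=\sigma_0\sigma_1\cdots$, so $R\in\CR^A$. For each $k$, the sequences that begin with $k$ words from $W$ form a $\Sigma^0_1$ class of measure $\lambda(\cyl{W})^k$, and $R$ is in this class. Hence $R\notin\MLR$.
\end{proof}

Suppose now that $A\in\High$ and $A\le_T R$. We want to win against $R$. The natural test that captures $R$ is c.e.\ only relative to $A$, so Lemma \ref{lem:cover} does not apply to it. Our remedy is to move the required information about $A$ into the sequence being tested, as a prefix. The covering martingale could then make all of its profit on that prefix, so we choose a prefix on which it gains nothing.

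\begin{theorem}\label{thm:nonbase}
If $A\in\High$, then no member of $\CR^A$ computes $A$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:cover}, some $d$ and $q$ witness that $A$ covers $\U_1$. We may assume that $d(\Lambda)=1$. Let $S\le_T A$ be a sequence along which $d$ never increases. Suppose that $A\le_T R$, and let $\Psi$ be a Turing functional with $\Psi^R=S$. For $j\in\N$ let
\[
\V_j=\bigcup_{\tau}\,\bigl\{\sigma Y\;:\;|\sigma|=2|\tau|+j+1\ \text{ and }\ \sigma\preceq\Psi^{\tau Y}\bigr\}.
\]
These classes are uniformly $\Sigma^0_1$, with no oracle. Once $\tau$ and $Y$ are fixed, at most one $\sigma$ qualifies. So the set indexed by $\tau$ has measure at most $2^{-2|\tau|-j-1}$, and $\lambda(\V_j)\le2^{-j}$. Fix $j$ such that $\V_j\subseteq\U_1$, and write $\sigma_\tau=S\uh(2|\tau|+j+1)$.

Whenever $R=\tau Y$, we have $\sigma_\tau Y\in\V_j\subseteq\U_1$. Thus $d$ reaches $q$ along $\sigma_\tau Y$. Since $d\le1$ on the prefixes of $\sigma_\tau$, there is $m>0$ such that
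\begin{equation}\label{eq:gain}
d\bigl(\sigma_\tau(Y\uh m)\bigr)\ge q\cdot d(\sigma_\tau).
\end{equation}
Consider the following strategy, which proceeds in rounds. In a round that starts after the string $\tau$ has been read, bet on the following bits in the proportions that $d$ uses after $\sigma_\tau$. End the round as soon as the capital has been multiplied by at least $q$. This defines an $A$-martingale. By \eqref{eq:gain}, every round played against $R$ ends, so the martingale succeeds on $R$.
\end{proof}

\section{Coding against an informed gambler}\label{sec:coding}

For the converse we must write a message into a sequence while playing against a gambler who may know the entire message. We divide the sequence into blocks, each consisting of two interleaved tracks. A block encodes the bit $b$ if track $b$ is the first to be caught by a certain level of the universal test. When $A\notin\High$, the gambler cannot profit from knowing that track $b$ will be caught. The other track is chosen at random, so it is very unlikely to be caught first.

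\subsection{The code}

For a string $\rho$, let $\rho^{[0]}$ and $\rho^{[1]}$ be the strings formed by its bits in even and in odd positions. For $n\in\N$ put
\[
\eta_n=2^{-n-2},\qquad \kappa_n=(1+3\eta_n)^{n+2},\qquad \U^{(n)}=\U_{(n+2)(n+4)}.
\]
Then $\prod_n\kappa_n<\infty$ and $\lambda(\U^{(n)})\le(\eta_n/4)^{n+2}$. Choose uniformly computable sets of strings $V_n$, closed under extension, with $\cyl{V_n}=\U^{(n)}$. Note that $\Lambda\notin V_n$.

An \emph{$n$-codeword} is a $\preceq$-minimal string $\gamma$ such that $\gamma^{[0]}\in V_n$ or $\gamma^{[1]}\in V_n$. Adding a bit changes only one track, so exactly one of these alternatives holds. The \emph{value} of $\gamma$ is the $b$ with $\gamma^{[b]}\in V_n$. The $n$-codewords form a prefix-free set, computable uniformly in $n$, which generates an open set of measure at most $1/2$.

Let $\Gamma$ be the Turing functional that parses its oracle as $\gamma_0\gamma_1\cdots$, where $\gamma_n$ is an $n$-codeword, and outputs the values of the $\gamma_n$. The oracles on which $\Gamma$ outputs at least $n$ bits form a $\Sigma^0_1$ class of measure at most $2^{-n}$. Hence
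\begin{equation}\label{eq:null}
\text{$\Gamma$ is not total on any member of $\MLR$.}
\end{equation}

\subsection{Coding one bit}

A partial martingale can be defeated by steering the sequence to a string on which it is undefined. This device is standard (see \cite[Chapter 7]{Nies}). Here we must use it without completing a codeword of the wrong value.

\begin{lemma}\label{lem:bit}
Suppose that $A\notin\High$. Let $e_0,\dots,e_n$ be partial $A$-martingales, and let $D(\sigma)$ be $1$ plus the sum of those $e_j(\sigma)$ that are defined. For each $b\in\{0,1\}$ there is an $n$-codeword $\gamma$ of value $b$ such that $D\le\kappa_nD(\Lambda)$ on $[\Lambda,\gamma]$.
\end{lemma}

\begin{proof}
Write $\eta=\eta_n$ and $\delta=\eta/4$. The risk of coding the wrong bit is measured by
\[
u(\rho)=2^{|\rho^{[1-b]}|}\,\lambda\bigl(\U^{(n)}\cap\cyl{\rho^{[1-b]}}\bigr).
\]
This is a non-negative martingale with uniformly left-c.e.\ values, and $u(\Lambda)\le\delta^{n+2}$. If $\rho^{[1-b]}\in V_n$ then $u(\rho)=1$. As $V_n$ is closed under extension, we obtain:
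\begin{equation}\label{eq:safe}
\text{if $u(\rho)<1$, then any $n$-codeword that is a prefix of $\rho$ has value $b$.}
\end{equation}
Note also that $D(\sigma0)+D(\sigma1)\le2D(\sigma)$ for all $\sigma$. We prove the following claim by induction on $k$. The lemma is the case $\rho=\Lambda$, $k=n+1$.

\smallskip
\noindent\emph{Claim.} Suppose that no prefix of $\rho$ is an $n$-codeword, that at most $k$ of the $e_j$ are defined at $\rho$, and that $u(\rho)\le\delta^{k+1}$. Then there is an $n$-codeword $\gamma\succ\rho$ of value $b$ such that $D\le(1+3\eta)^{k+1}D(\rho)$ on $[\rho,\gamma]$.
\smallskip

Discard the $e_j$ that are undefined at $\rho$, and put $\theta=(1+3\eta)D(\rho)$ and $t=\delta^k/2$. We try to compute from $A$ a total martingale $D'$ on the extensions of $\rho$. Some strings will be declared \emph{active}, starting with $\rho$. At an active string all the remaining $e_j$ are defined, and $D'=D$. At an active $\sigma$ we proceed as follows.
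\begin{itemize}
\item If $D(\sigma)\ge\theta$, we \emph{stop} at $\sigma$, that is, we let $D'$ be constant above $\sigma$.
\item Otherwise we wait until all the remaining $e_j$ converge on $\sigma0$ and $\sigma1$, or until we see that $u(\sigma)>t$. If the first event comes first, we declare $\sigma0$ and $\sigma1$ active. If the second does, we stop at $\sigma$.
\end{itemize}

\emph{Case 1: at some active $\sigma$ we wait forever.} Then $D<\theta$ on $[\rho,\sigma]$ and $u(\sigma)\le t$. Moreover $k\ge1$, and one of the remaining $e_j$ is undefined on both $\sigma0$ and $\sigma1$. Choose $i$ with $D(\sigma i)\le D(\sigma)$. We have $u(\sigma i)\le2t=\delta^k<1$. If some prefix of $\sigma i$ is an $n$-codeword, then it extends $\rho$ and has value $b$ by \eqref{eq:safe}, so we are done. If not, we apply the induction hypothesis to $\sigma i$ and $k-1$. Since $D(\sigma i)<\theta$, the resulting codeword satisfies the required bound.

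\emph{Case 2: every wait ends.} Then $D'$ is a total $A$-computable martingale above $\rho$. For a string $\xi$, let $E(\xi)$ be the set of the $2^{|\xi|}$ strings $\upsilon$ of length $2|\xi|$ with $(\rho\upsilon)^{[b]}=\rho^{[b]}\xi$. Let $e(\xi)$ be the average of $D'(\rho\upsilon)$ over $\upsilon\in E(\xi)$. The average of $e(\xi0)$ and $e(\xi1)$ is the average of $D'$ over all two-bit extensions of these strings $\rho\upsilon$, which is $e(\xi)$. So $e$ is an $A$-martingale, and $e(\Lambda)=D(\rho)$.

By Lemma \ref{lem:cover}, $A$ does not cover $\cs\setminus\MLR$. Hence there is $X\notin\MLR$ such that $e<(1+\eta)D(\rho)$ on all prefixes of $X$. As $\rho^{[b]}X\notin\MLR$, some $\xi\prec X$ satisfies $\rho^{[b]}\xi\in V_n$.

Pick $\upsilon\in E(\xi)$ uniformly at random. By Markov's inequality,
\[
\Pr\bigl[D'(\rho\upsilon)\ge\theta\bigr]\le\frac{1+\eta}{1+3\eta}\le1-\eta,
\]
where the last step uses $\eta\le1/3$. The function $u$ depends only on track $1-b$, whose new bits are uniformly distributed. So Kolmogorov's inequality gives
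\[
\Pr\bigl[u>t\text{ somewhere on }[\rho,\rho\upsilon]\bigr]\le u(\rho)/t\le2\delta=\eta/2.
\]
Fix $\upsilon$ for which neither event occurs. We did not stop at any string in $[\rho,\rho\upsilon]$: a stop of the first kind would give $D'(\rho\upsilon)\ge\theta$, and one of the second kind requires $u>t$. Therefore $D=D'<\theta$ on $[\rho,\rho\upsilon]$. Since $(\rho\upsilon)^{[b]}\in V_n$, some prefix $\gamma$ of $\rho\upsilon$ is an $n$-codeword. It extends $\rho$, and it has value $b$ by \eqref{eq:safe}, because $u(\rho\upsilon)\le t<1$.
\end{proof}

\subsection{Coding a sequence}

\begin{theorem}\label{thm:coding}
Suppose that $A\notin\High$.
\begin{itemize}
\item[(i)] For every $Z\in\cs$ there is $R\in\PCR^A$ with $\Gamma^R=Z$.
\item[(ii)] If $B\ge_TA$ and $B'\ge_TA''$, then there is $R\in\CR^A$ with $R\le_TB$ and $\Gamma^R=B$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We build strings $\tau_0=\Lambda\prec\tau_1\prec\cdots$. At stage $n$, choose a positive rational $c_n$ such that $c_nd_n(\tau_n)\le2^{-n}$ if $d_n(\tau_n)$ is defined. Let $D_n=1+\sum_{j\le n}c_jd_j$, with undefined terms omitted. Apply Lemma \ref{lem:bit} to the partial martingales $\sigma\mapsto c_jd_j(\tau_n\sigma)$, $j\le n$. We obtain an $n$-codeword $\gamma_n$ of value $Z(n)$ such that, with $\tau_{n+1}=\tau_n\gamma_n$,
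\begin{equation}\label{eq:stage}
D_n\le\kappa_nD_n(\tau_n)\quad\text{on }[\tau_n,\tau_{n+1}].
\end{equation}
Let $R=\gamma_0\gamma_1\cdots$. Then $\Gamma^R=Z$. Since $D_n(\tau_n)\le D_{n-1}(\tau_n)+2^{-n}$ for $n\geq 1$, and $D_0(\Lambda)\le2$, we have $D_n\le3\prod_i\kappa_i$ on $[\tau_n,\tau_{n+1}]$ for all $n$. So each $d_j$ is bounded on the prefixes of $R$ at which it is defined.

(ii) The set of $j$ such that $d_j$ is total is computable from $A''$, hence from $B'$. It is therefore the limit of a $B$-computable sequence of sets $(P_s)_{s\in\N}$. At stage $n$ we have $\tau_n$ and a finite set $F_{n-1}$ (with $F_{-1}=\emptyset$), whose members $j$ carry coefficients $c_j$. Using $B$, search for a number $s\ge n$, an $n$-codeword $\gamma_n$ of value $B(n)$, and positive rational coefficients for the members of $F_n=P_s\cap[0,n]$, such that:
\begin{itemize}
\item $d_j(\tau_n\gamma_n)$ converges for all $j\in F_n$;
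\item the members of $F_n\cap F_{n-1}$ keep their coefficients, and $c_jd_j(\tau_n)\le2^{-n-j-1}$ for the other $j\in F_n$;
\item \eqref{eq:stage} holds for $D_n=1+\sum_{j\in F_n}c_jd_j$ and $\tau_{n+1}=\tau_n\gamma_n$.
\end{itemize}
For large $s$ all $d_j$ with $j\in P_s\cap[0,n]$ are total, so the search succeeds by Lemma \ref{lem:bit}. Thus $R=\gamma_0\gamma_1\cdots$ is computable from $B$, and $\Gamma^R=B$. The bound on $D_n$ from (i) holds for the same reason as before. If $d_j$ is total, then from some stage on $j$ belongs to $F_n$ with a fixed coefficient. Hence $R\in\CR^A$.
\end{proof}

\section{The bases for computable randomness}\label{sec:bases}

We can now assemble the main theorem.

\begin{theorem}\label{thm:main}
For $A\in\cs$, the following are equivalent.
\begin{itemize}
\item[(i)] $A\notin\High$.
\item[(ii)] $A$ is a base for computable randomness.
\item[(iii)] $A$ is a base for partial computable randomness.
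\item[(iv)] Every sequence has the form $\Gamma^R$ with $R\in\PCR^A$.
\item[(v)] $\PCR^A\not\subseteq\MLR$.
\item[(vi)] Every $B\ge_TA$ with $B'\ge_TA''$ is Turing equivalent to a member of $\CR^A$.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:coding}, (i) implies (iv) and (vi). The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(ii) are immediate, and (vi)$\Rightarrow$(ii) follows by taking $B=A'$. Theorem \ref{thm:nonbase} gives (ii)$\Rightarrow$(i). Finally, (iv)$\Rightarrow$(v) follows from \eqref{eq:null}, and (v)$\Rightarrow$(i) holds because $\PCR^A\subseteq\CR^A$.
\end{proof}

Thus an oracle that prevents its own recovery from a computably random sequence must already detect every failure of Martin-L\"of randomness. The equivalence of (i) and (v) shows, moreover, that allowing partial strategies does not enlarge $\High$.

Theorem \ref{thm:main} lets us transfer to bases what is known about $\High$. In particular, depth becomes a tool for showing that a sequence is a base.

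\begin{corollary}\label{cor:bases}
{\ }
\begin{itemize}
\item[(i)] Every sequence that computes no member of a deep $\Pi^0_1$ class is a base for computable randomness. In particular, almost every sequence is a base.
\item[(ii)] A Martin-L\"of random sequence is a base if and only if it does not compute $\emptyset'$.
\item[(iii)] Every sequence that computes no Martin-L\"of random sequence is a base.
\item[(iv)] Some sequence that is not of $\PA$ degree fails to be a base.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) and one direction of (ii) follow from Theorems \ref{thm:BP} and \ref{thm:main}. For the other direction, a sequence that computes $\emptyset'$ has $\PA$ degree and so is in $\High$ \cite{FSY}. Part (iii) holds because every member of $\High$ computes a Martin-L\"of random sequence \cite{FSY}. Part (iv) holds because $\High$ has a member that is not of $\PA$ degree \cite{Liu}.
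\end{proof}

Martin-L\"of random sequences compute DNC functions. So (iii) removes the hypothesis of being $\Delta^0_2$ from the positive result of \cite{HNS}, and (ii) shows that there are low bases of DNC degree. By (iv), the negative result of \cite{HNS} is not optimal either.

We can also say exactly which degrees contain witnesses.

\begin{corollary}
Let $A$ be a base for computable randomness that is not $\K$-trivial, and let $B\ge_TA$. The degree of $B$ contains a member of $\CR^A$ if and only if $B'\ge_TA''$.
\end{corollary}

\begin{proof}
One direction is Theorem \ref{thm:main}(vi). Conversely, let $R\in\CR^A$ and $R\equiv_TB$. As $A$ is not $\K$-trivial, it is not a base for Martin-L\"of randomness \cite{HNS}, so $R$ is not Martin-L\"of random relative to $A$. A computably random sequence that is not Martin-L\"of random is high \cite{NST}. Relativizing this fact gives $(R\oplus A)'\ge_TA''$.
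\end{proof}

Liu and Meng \cite{LM} have recently separated Kolmogorov--Loveland randomness from Martin-L\"of randomness. Our proof of Lemma \ref{lem:bit} depends on the bits being read in order, which leaves the following open.

\begin{question}
Is every $A\notin\High$ a base for Kolmogorov--Loveland randomness?
\end{question}

\section{A compression function of minimal degree}\label{sec:minimal}

A member of $\High$ never has minimal degree, since it computes the two Turing incomparable halves of a Martin-L\"of random sequence. For plain complexity, every compression function has $\PA$ degree \cite{KMS}, so it is not of minimal degree either. Prefix-free complexity behaves differently.

\begin{theorem}\label{thm:minimal}
There is a $\K$-compression function that is computably dominated and has minimal degree.
\end{theorem}

Following \cite{GMN}, we treat compression functions as covers of finite weight of a c.e.\ set, and we force with $\Pi^0_1$ classes of covers that have some weight to spare. Given a functional, we will steer its output so as to encode information, by adding elements to the cover. The steering must work simultaneously for a very large number of possible initial segments, and its cost must not grow with that number. We obtain this from a topological lemma.

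\subsection{Halving submeasures}

By a \emph{submeasure} we mean a monotone, subadditive function $c$ from the clopen subsets of $\cs$ to $[0,\infty]$ with $c(\emptyset)=0$. The middle part of the next proof follows the pattern of the Hobby--Rice theorem \cite{HR} and of consensus halving \cite{SS}. The rest deals with atoms, which those results exclude.

\begin{lemma}\label{lem:halving}
Let $(c_a)$ be a finite family of submeasures. Suppose that for every $a$ and every finite $E\subseteq\cs$, some clopen set disjoint from $E$ has $c_a$-value greater than $4$. Then there is a clopen set $\cK$ such that $c_a(\cK)>1$ and $c_a(\cs\setminus\cK)>1$ for all $a$.
\end{lemma}

\begin{proof}
Call a finite set \emph{$a$-light} if it has a clopen neighborhood of $c_a$-value at most $1$, and \emph{$a$-heavy} otherwise. Call $a$ \emph{atomic} if every finite set is disjoint from some $a$-heavy set. For each atomic $a$ choose $a$-heavy sets $E_a^+$ and $E_a^-$, in such a way that all these sets are pairwise disjoint.

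Number the remaining indices $b=1,\dots,r$. For each of them there is a finite $E_b$ such that every finite set disjoint from $E_b$ is $b$-light. Let $E$ be the union of all the sets $E_a^\pm$ and $E_b$. Taking a finite union of sets given by the hypothesis, we obtain a clopen set $\cL$, disjoint from $E$, with $c_b(\cL)>4$ for $b=1,\dots,r$.

It is enough to find disjoint clopen sets $\cL^+,\cL^-\subseteq\cL$ with $c_b(\cL^\pm)>1$ for $b=1,\dots,r$. Indeed, we can then take for $\cK$ a clopen set that contains $\cL^+\cup\bigcup_aE_a^+$ and is disjoint from $\cL^-\cup\bigcup_aE_a^-$. We may assume that $r\ge1$.

View $\cs$ as the middle-thirds subset of $[0,1]$. A point $x=(x_0,\dots,x_r)$ of the unit sphere $S^r$ divides $[0,1]$ into consecutive intervals of lengths $x_0^2,\dots,x_r^2$. Let $J(x)$ be the union of the open intervals for which $x_i>0$. The sets $J(x)$ and $J(-x)$ are disjoint, and their union omits only finitely many points of $[0,1]$. Put
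\[
O_b=\bigl\{x\in S^r: c_b(\cL\setminus\cM)\le2\text{ for some clopen }\cM\subseteq\cL\cap J(x)\bigr\}.
\]
This set is open, since a compact subset of $J(x)$ is contained in $J(x')$ for all $x'$ near $x$. It contains no pair $x,-x$. Otherwise the two witnesses $\cM,\cM'$ would be disjoint, and $\cL=(\cL\setminus\cM)\cup(\cL\setminus\cM')$ would give $c_b(\cL)\le4$.

Let $f_b(x)$ be the distance from $x$ to the closed set $S^r\setminus O_b$. By the Borsuk--Ulam theorem there is $x$ with $f_b(x)=f_b(-x)$ for $b=1,\dots,r$. For each $b$ one of these two numbers is $0$, so both are. Thus neither $x$ nor $-x$ belongs to any $O_b$.

The set $\cL\setminus(J(x)\cup J(-x))$ is finite and disjoint from $E$. So it has a clopen neighborhood $\cN$ with $c_b(\cN)\le1$ for $b=1,\dots,r$. Let $\cL^\pm=(\cL\setminus\cN)\cap J(\pm x)$. These two relatively open sets partition the clopen set $\cL\setminus\cN$, so they are clopen. Since $x\notin O_b$ and $\cL\setminus\cL^+\subseteq\cN\cup\cL^-$, we have
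\[
2<c_b(\cL\setminus\cL^+)\le1+c_b(\cL^-).
\]
Hence $c_b(\cL^-)>1$, and by symmetry $c_b(\cL^+)>1$.
\end{proof}

\subsection{Roomy classes}

From now on we identify a sequence with a subset of $\N$, and a string $\sigma$ with the finite set $\{i<|\sigma|:\sigma(i)=1\}$. A set is \emph{above $m$} if it is contained in $[m,\infty)$. Fix a computable function $w$ from $\N$ to the positive rationals, and let $w(H)=\sum_{i\in H}w(i)$. By a \emph{total map} we mean a Turing functional $\cs\to\cs$ that is total on all oracles.

\begin{definition}
For $w(C)<\infty$ and $\varepsilon>0$, let $\cN(C,\varepsilon)=\{C\cup H:w(H)\le\varepsilon\}$. A class is \emph{roomy} if it contains some $\cN(C,\varepsilon)$.
\end{definition}

If $\varepsilon<w(i)$ for all $i<m$, then every member of $\cN(C,\varepsilon)$ agrees with $C$ below $m$. In particular, a class that contains $\sigma\cup C\cup H$ for all $H$ above $|\sigma|$ of sufficiently small weight is roomy, provided that $w(C)<\infty$.

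In the rest of this subsection and the next, $\cP$ is a roomy $\Pi^0_1$ class. A \emph{state} is a pair $(\sigma,\delta)$ consisting of a string and a positive rational.

\begin{definition}
A $\Sigma^0_1$ class $\cO$ is \emph{avoidable at $(\sigma,\delta)$} if there is a set $C$ above $|\sigma|$ with $w(C)\le\delta$ such that
\[
\sigma\cup C\cup H\in\cP\setminus\cO\quad\text{for all $H$ above $|\sigma|$ with $w(H)\le4\delta$.}
\]
\end{definition}

If $\cO$ is avoidable at some state, then $\cP\setminus\cO$ is a roomy $\Pi^0_1$ class. Unavoidability, on the other hand, has finite witnesses. A \emph{certificate of length $\ell$} for $\cO$ at $(\sigma,\delta)$ assigns to every $C\subseteq[|\sigma|,\ell)$ with $w(C)\le\delta$ a set $H\subseteq[|\sigma|,\ell)$ with $w(H)\le4\delta$, such that the string $\rho$ of length $\ell$ representing $\sigma\cup C\cup H$ satisfies
\[
\cyl{\rho}\subseteq\cO\cup(\cs\setminus\cP).
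\]

\begin{lemma}\label{lem:cert}
$\cO$ is unavoidable at $(\sigma,\delta)$ if and only if it has a certificate there, and in that case it has certificates of all large lengths. In particular, unavoidability is a $\Sigma^0_1$ property of the state and of an index for $\cO$.
\end{lemma}

\begin{proof}
Suppose that $\cO$ is unavoidable. For each $C$ above $|\sigma|$ with $w(C)\le\delta$, some admissible $H$ puts $\sigma\cup C\cup H$ in the open set $\cO\cup(\cs\setminus\cP)$. A finite part of $H$ then works for every $C'$ that agrees with $C$ on a long enough initial segment. The sets $C$ in question form a compact class, so we obtain certificates of all large lengths. Conversely, given a certificate of length $\ell$ and any $C$, the set $H$ assigned to $C\cap[0,\ell)$ shows that $C$ does not witness avoidability. Being a certificate is a $\Sigma^0_1$ property, by compactness.
\end{proof}

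The next lemma turns certificates into a map that codes its input. The point is that the weight added in each block is proportional to the weight that the input has in that block, up to a summable error.

\begin{lemma}\label{lem:steer}
Let $(\mathcal{F}_n)_{n\in\N}$ be uniformly c.e.\ families of pairs of $\Sigma^0_1$ classes. Suppose that for every $n$ and every finite set of states, $\mathcal{F}_n$ contains a pair whose two members are unavoidable at all of these states. Then there are a computable sequence of pairs $(\cO^n_0,\cO^n_1)\in\mathcal{F}_n$, a total map $F$, and a roomy $\Pi^0_1$ class $\cQ$ such that
\[
F(X)\in\cP\cap\cO^n_{X(n)}\quad\text{for all $X\in\cQ$ and all $n$.}
\]
\end{lemma}

\begin{proof}
Let $\cN(C,\varepsilon)\subseteq\cP$ with $\varepsilon$ rational, and put $\beta=\varepsilon/20$. Choose $\ell_0$ such that $C^*=C\cap[\ell_0,\infty)$ has weight at most $\beta/2$. Let $\Delta_n=\{2^{-i}\beta:i\le n\}$.

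Given $\ell_n$, search for a pair $(\cO^n_0,\cO^n_1)\in\mathcal{F}_n$, a number $\ell_{n+1}>\ell_n$, and certificates of length $\ell_{n+1}$ for both members of the pair at all states $(\sigma,\delta)$ with $|\sigma|=\ell_n$ and $\delta\in\Delta_n$. By Lemma \ref{lem:cert} the search succeeds. Let $I_n=[\ell_n,\ell_{n+1})$.

We define $F(X)$ one block at a time, starting with $F(X)\uh\ell_0=C\uh\ell_0$. Suppose that $\sigma=F(X)\uh\ell_n$ has been defined. If $w(X\cap I_n)>\beta$, let $F(X)$ agree with $X$ on $I_n$. Otherwise let $\delta_n$ be the least member of $\Delta_n$ with $w(X\cap I_n)\le\delta_n$. The certificate for $\cO^n_{X(n)}$ at $(\sigma,\delta_n)$ assigns a set $H$ to $X\cap I_n$, and we let $F(X)\cap I_n=(X\cap I_n)\cup H$.

Let $\cQ=\{X:w(X)\le\beta\text{ and }F(X)\in\cP\}$, a $\Pi^0_1$ class. For $X\in\cQ$, the certificates ensure that $F(X)\in\cO^n_{X(n)}$ for all $n$.

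It remains to see that $\cQ$ is roomy. Let $X\in\cN(C^*,\beta/2)$. Then $w(X)\le\beta$ and $F(X)\supseteq C$. Since $\delta_n\le2w(X\cap I_n)+2^{-n}\beta$,
\[
w\bigl(F(X)\cap[\ell_0,\infty)\bigr)\le5\sum_n\delta_n\le5(2\beta+2\beta)=\varepsilon.
\]
Hence $F(X)\in\cN(C,\varepsilon)\subseteq\cP$, and $X\in\cQ$.
\end{proof}

\subsection{Forcing totality and minimality}

\begin{lemma}\label{lem:total}
Let $\Phi$ be a Turing functional with values in $\N$. There are a roomy $\Pi^0_1$ class $\cQ$ and a total map $F$ with $F(\cQ)\subseteq\cP$ such that $\Phi^{F(X)}$ is either total for all $X\in\cQ$ or total for no $X\in\cQ$.
\end{lemma}

\begin{proof}
Let $\cO_n=\{X:\Phi^X(n){\downarrow}\}$. If some $\cO_n$ is avoidable at some state, take $\cQ=\cP\setminus\cO_n$ and let $F$ be the identity. Otherwise apply Lemma \ref{lem:steer} with $\mathcal{F}_n=\{(\cO_n,\cO_n)\}$.
\end{proof}

\begin{lemma}\label{lem:split}
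Let $\Phi$ be a total map. There are a roomy $\Pi^0_1$ class $\cQ$ and a total map $F$ with $F(\cQ)\subseteq\cP$ such that either $\Phi(F(X))$ is computable for all $X\in\cQ$, or $X\le_T\Phi(F(X))$ for all $X\in\cQ$.
\end{lemma}

\begin{proof}
\emph{Case 1: $\Phi$ takes only finitely many values on some $\cN(C,\varepsilon)\subseteq\cP$.} As $\Phi$ is continuous, after decreasing $\varepsilon$ we may assume that it has the constant value $Y=\Phi(C)$ on $\cN(C,\varepsilon)$. Choose a positive rational $\delta\le\varepsilon/4$, and a number $m$ such that $C^*=C\cap[m,\infty)$ has weight at most $\delta$. Let $\sigma=C\uh m$.

If $\tau\not\prec Y$, then $C^*$ shows that $\Phi^{-1}(\cyl{\tau})$ is avoidable at $(\sigma,\delta)$. If $\tau\prec Y$, then this class is unavoidable there: for any $C'$ above $m$ of weight at most $\delta$, the choice $H=C^*$ gives $\sigma\cup C'\cup H=C\cup C'\in\cN(C,\varepsilon)$. By Lemma \ref{lem:cert} the prefixes of $Y$ form a c.e.\ set, so $Y$ is computable. Take $\cQ=\cP\cap\Phi^{-1}(\{Y\})$ and let $F$ be the identity.

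\emph{Case 2: otherwise.} For a state $a=(\sigma,\delta)$, call a clopen set $\cK$ \emph{$a$-small} if $\Phi^{-1}(\cK)$ is avoidable at $a$. Let $c_a(\cK)$ be the least number of $a$-small sets needed to cover $\cK$, or $\infty$ if there is no such cover. This is a submeasure. We check that it satisfies the hypothesis of Lemma \ref{lem:halving}.

Suppose not, and let $E$ be a finite set such that $c_a\le4$ on all clopen sets disjoint from $E$. Write $\cs\setminus E$ as the union of an increasing sequence of non-empty clopen sets $\cK_i$. Cover $\cK_i$ by at most four $a$-small sets, and let $C_i$ be the union of the sets that witness their avoidability. Then $w(C_i)\le4\delta$. Any one witness can absorb the other three together with a further weight of $\delta$. Hence
\[
\sigma\cup C_i\cup H\in\cP\setminus\Phi^{-1}(\cK_i)\quad\text{for all $H$ above $|\sigma|$ with $w(H)\le\delta$.}
\]
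Let $C$ be the limit in $\cs$ of a subsequence of $(C_i)$, so that $w(C)\le4\delta$. The classes $\cP\setminus\Phi^{-1}(\cK_i)$ are closed and decreasing. So for every $H$ as above, $\sigma\cup C\cup H$ belongs to all of them, and thus to $\cP\cap\Phi^{-1}(E)$. This class is therefore roomy, which puts us in Case 1, a contradiction.

By Lemma \ref{lem:halving}, for any finite set of states there is a clopen $\cK$ such that neither $\cK$ nor its complement is $a$-small for any of these states $a$. So Lemma \ref{lem:steer} applies when each $\mathcal{F}_n$ is the family of all pairs $(\Phi^{-1}(\cs\setminus\cK),\Phi^{-1}(\cK))$ with $\cK$ clopen. It yields $F$, $\cQ$ and a computable sequence of clopen sets $\cK^n$ such that, for $X\in\cQ$,
\[
X(n)=1\iff\Phi(F(X))\in\cK^n.
\]
Thus $X\le_T\Phi(F(X))$.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{thm:minimal}]
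Identify $\N$ with the set of pairs $\langle\tau,k\rangle$, where $\tau$ is a string and $k\in\N$, and let $w(\langle\tau,k\rangle)=2^{-k}$. The set $W=\{\langle\tau,k\rangle:\K(\tau)\le k\}$ is c.e., and $w(W)=2\sum_\tau2^{-\K(\tau)}<2$. So
\[
\cP_0=\{G:W\subseteq G\text{ and }w(G)\le2\}
\]
is a roomy $\Pi^0_1$ class. Let $F_0$ be the identity, and let $(\Phi_e)_{e\in\N}$ list the Turing functionals with values in $\N$. We define roomy $\Pi^0_1$ classes $\cP_e$ and total maps $F_e$ such that $F_{e+1}(\cP_{e+1})\subseteq F_e(\cP_e)$.

Given $\cP_e$ and $F_e$, apply Lemma \ref{lem:total} to $\cP_e$ and $\Phi_e\circ F_e$, obtaining $\cQ$ and $F$. Put $F^*=F_e\circ F$. If $\Phi_e\circ F^*$ is nowhere total on $\cQ$, let $\cP_{e+1}=\cQ$ and $F_{e+1}=F^*$.

Otherwise $\Phi_e\circ F^*$ is total on the $\Pi^0_1$ class $\cQ$. By compactness, its outputs on $\cQ$ are bounded by a computable function, and there is a total map $\Psi$ that agrees on $\cQ$ with $\min(\Phi_e\circ F^*,1)$. Apply Lemma \ref{lem:split} to $\cQ$ and $\Psi$, obtaining $\cQ'$ and $F'$. Let $\cP_{e+1}=\cQ'$ and $F_{e+1}=F^*\circ F'$.

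The classes $F_e(\cP_e)$ are non-empty, compact and decreasing. Let $G$ belong to all of them. Suppose that $\Phi_e^G$ is total, and write $G=F_{e+1}(X)$ with $X\in\cP_{e+1}$. Then $\Phi_e^G$ is bounded by a computable function. If it is $\{0,1\}$-valued, then it is computable, or it computes $X$ and hence $G$. So $G$ is computably dominated, and every non-computable sequence below $G$ computes $G$.

Finally, let $g(\tau)=\min\{k:\langle\tau,k\rangle\in G\}$. Since $G\in\cP_0$, the function $g$ is total and computable from $G$, with $g\le\K$ and $\sum_\tau2^{-g(\tau)}\le2$. As $\sum_\tau2^{-\K(\tau)}<1$, replacing $g$ by $\K$ on a large enough finite set brings the sum below $1$. The result is a $\K$-compression function computable from $G$. It is not computable, so it has the same degree as $G$, and this degree is minimal.
\end{proof}

If $g$ is a $\K$-compression function, then at most $2^{n-2}$ strings of length $n$ satisfy $g(\tau)\le n-2$. Also, a sequence of minimal degree computes no Martin-L\"of random sequence. In view of Corollary \ref{cor:bases}(iii), we obtain the following.

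\begin{corollary}
There is a sequence of minimal degree that computes, uniformly in $n$, a list of at least three quarters of the strings of length $n$, each of which satisfies $\K(\tau)\ge n-1$. This sequence is a base for computable randomness.
\end{corollary}

\begin{remark}\label{rmk:sharp}
The proof uses that $W$ is c.e.\ when it searches for certificates, and some such hypothesis is needed. Suppose that $A$ computes a function $g\le\K^{\emptyset'}$ with $\sum_\tau2^{-g(\tau)}\le1$. Then $\K^A\le\K^{\emptyset'}+O(1)$. By the work of Kjos-Hanssen, Miller and Solomon \cite{KHMS}, this makes $A$ almost everywhere dominating, and Barmpalias \cite{Bar} showed that no such sequence has minimal degree.
\end{remark}

\end{document}
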